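\documentclass[11pt,letterpaper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{assum}[theo]{Assumption}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eqd}{\stackrel{\mathcal{D}}{=}}

\begin{document}

\title{Parallel queues with synchronization: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ FCFS servers fed by Poisson jobs whose pieces go to randomly chosen servers and must all start at the same time. Olvera-Cravioto and Ruiz-Lacedelli gave a stability condition for this network and a many servers limit for its stationary waiting time, including all moments. We give a short proof based on a time-reversed dual process. One supermartingale inequality provides all the estimates, and a comparison of two explicit densities identifies the limit. The original statement needs a correction when job sizes are random, because the job ahead of a given piece has a size-biased number of pieces. We prove a theorem that contains both the corrected statement and the original one, the latter for the network whose predecessors have the size distribution used in the original proof.

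\vspace{5mm}

\noindent {\em Keywords:} Queues with synchronization, many servers limit, high-order Lindley equation, duality, branching random walk, size-biasing.
\end{abstract}

\section{Introduction}

In distributed computing and in database locking, a job often needs several specific resources at once and cannot start until all of them are free. Olvera-Cravioto and Ruiz-Lacedelli \cite{OR15} model this by $n$ first-come-first-served (FCFS) servers and Poisson arrivals of rate $\lambda n$. A job has $N_n$ pieces, where $N_n$ has distribution $f_n$, and the pieces go to distinct random servers. The service requirement $\chi$ of a piece has distribution $B$, and those within a job may be dependent.

Let $W^{(n,t_0)}$ be the waiting time of the first job after time zero when the network starts empty at $t_0<0$. Let $N$ have distribution $f$, and let $\tau^{(n)}$ and $\tau$ be exponential with rates $\lambda E[N_n]$ and $\lambda E[N]$, independent of $\chi$. The main theorem of \cite{OR15}, Theorem~3.2 there, makes two assertions.
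\begin{itemize}
\item[(S)] If $E[N_n]\,E[e^{\beta(\chi-\tau^{(n)})}]<1$ for some $\beta>0$, then $W^{(n,t_0)}$ has a finite a.s.\ limit $W^{(n)}$ as $t_0\to-\infty$.
\item[(L)] Suppose that $f_n\Rightarrow f$, that $\{f_n\}$ is uniformly integrable, that $E[N]\,E[e^{\beta(\chi-\tau)}]<1$ for some $\beta>0$, and that $E[N_n^2]/n\to0$. Then $W^{(n)}$ converges, in distribution and with all its moments, to the endogenous solution of the high-order Lindley equation
\begin{equation}\label{eq:Lindley}
W\eqd\Big(\max_{1\le i\le N}(\chi_i-\tau_i+W_i)\Big)^+ .
\end{equation}
\end{itemize}
Here $\chi_i,\tau_i,W_i$ are copies of $\chi,\tau,W$, independent of each other and of $N$. The endogenous solution is the maximum of a branching random walk, recalled in Section~\ref{S.Analysis}.

The argument in \cite{OR15} unfolds the graph of predecessors of a job and estimates the contribution of paths that merge. It then joins two couplings and two truncations in Wasserstein distance, at a depth tuned to $n$. We replace the graph by a vector with one coordinate per server, which evolves backwards in time. The sum of the exponentials of its coordinates is a supermartingale. This gives stability and an exponential tail bound, and shows that the remote past is irrelevant, all uniformly in $n$. What remains is a limit over a fixed time interval, which follows from dominated convergence. Merging paths never have to be counted, and no result of \cite{OR15} is used.

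\subsection{Size-biased predecessors}

Jobs of size $k$ reach a given server at rate $\lambda kf_n(k)$. The job ahead of a given piece therefore has size $k$ with probability $kf_n(k)/E[N_n]$, whereas the proof in \cite{OR15} uses $f_n(k)$. The two agree when the job size is deterministic. For random sizes, {\em both (S) and (L) are false as stated}; Proposition~\ref{P.Examples} gives counterexamples.

We therefore treat the size distribution of the predecessors as a separate parameter $g_n$. Taking $g_n=f_n$ gives (S) and (L) exactly as above, without the condition $E[N_n^2]/n\to0$. Taking $g_n$ size-biased gives the correct theorem for the network described in \cite{OR15}. The proof is the same in both cases.

\subsection{Related literature}

\begin{enumerate}
\item {\bf Queues with synchronization.} The predecessor graph and equation \eqref{eq:Lindley} are due to Karpelevich, Kelbert and Suhov \cite{KKS94}, who proved weak convergence in a related network with a fixed job size. Random sizes and convergence of moments were taken up in \cite{OR15}, which is the closest earlier work. Its journal version is \cite{OR21}. We have not been able to consult that text and do not know whether it makes the correction above, so our comments concern the preprint only.

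\item {\bf Duality and martingales.} Reading a queue backwards in time is the method of Loynes \cite{Loynes62}. Our dual process is a queueing analogue of the one Penrose \cite{Penrose08} used for ballistic deposition. Bounding a waiting time by a maximal inequality is Kingman's idea \cite{Kingman64}, and our supermartingale is modeled on the additive martingale of the branching random walk \cite{Biggins77}.

\item {\bf Many servers limits.} Approximating the backward history of a few servers by a branching process on a finite interval is a standard device; see Graham and M\'el\'eard \cite{GM94}, Bramson, Lu and Prabhakar \cite{BLP12}, and Shneer and Stolyar \cite{SS21}. We carry out this step with Scheff\'e's argument \cite{Scheffe47}. The passage to stationarity in \cite{SS21} relies on work conservation, which fails here because of blocking. The supermartingale takes its place.
\end{enumerate}

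Section~\ref{S.Model} defines the network and its dual. Section~\ref{S.Analysis} states the results, and Section~\ref{S.Conclusions} comments on their scope. The proofs are in Section~\ref{S.Proofs}.

\section{Model description}\label{S.Model}

Fix $\lambda_n^*>0$ and two distributions $f_n$ and $g_n$ on $\{1,\dots,n\}$. Jobs of size $k$ arrive according to independent Poisson processes on $\mathbb{R}$ with rates $n\lambda_n^*g_n(k)/k$. We write $\Lambda_n$ for the total rate. Independently of everything else, a job of size $k$ draws its vector of service requirements from an arbitrary distribution $B_k$ on $\mathbb{R}_+^k$. It sends its pieces to a uniformly chosen ordered $k$-tuple of distinct servers. We record a job as $(I,x)$, where $I$ is its set of servers and $x_i$ is its requirement at server $i\in I$.

Let $b_k$ be the distribution of a uniformly chosen coordinate under $B_k$. A job of size $k$ uses a given server with probability $k/n$. Hence the jobs that use server $i$ arrive at rate $\lambda_n^*$, and for these jobs $(|I|,x_i)$ is distributed as $(K_n,\chi^{(n)})$, where
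\begin{equation}\label{eq:Seen}
P(K_n=k,\ \chi^{(n)}\in dx)=g_n(k)\,b_k(dx).
\end{equation}

Let $V_i(u)$ be the time that server $i$ needs, from time $u$, to clear the pieces that have arrived by then. Between arrivals each $V_i$ decreases at unit rate until it reaches zero. A job $(I,x)$ arriving at time $u$ waits for $\max_{j\in I}V_j(u-)$, so that
\begin{equation}\label{eq:Forward}
V_i(u)=x_i+\max_{j\in I}V_j(u-),\qquad i\in I,
\end{equation}
and the other coordinates do not change. The network starts empty at $t_0<0$, meaning $V(t_0-)=0$.

The {\em tagged} job arrives at the first arrival epoch $T_n>0$. We give it a size $N_n$ with distribution $f_n$ and a uniformly chosen set $I_0$ of $N_n$ servers, independently of $T_n$ and of the earlier jobs. Its waiting time is
\begin{equation}\label{eq:Tagged}
W^{(n,t_0)}=\Big(\max_{i\in I_0}V_i(0)-T_n\Big)^+ .
\end{equation}
In the network of \cite{OR15}, jobs of size $k$ arrive at rate $\lambda nf_n(k)$. This is the case
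\begin{equation}\label{eq:Original}
\lambda_n^*=\lambda E[N_n],\qquad g_n(k)=\frac{kf_n(k)}{E[N_n]}.
\end{equation}

\subsection{The dual process}

We define a right-continuous process $y(s)\in[-\infty,\infty)^n$, $s\ge0$, by reading the arrivals backwards from time zero. Initially $y_i(0)=0$ for $i\in I_0$, and $y_i(0)=-\infty$ otherwise. Between jumps all coordinates decrease at unit rate, without reflection. If a job $(I,x)$ arrived at time $-s$, then
\begin{equation}\label{eq:Backward}
y_j(s)=\max_{i\in I}\big(y_i(s-)+x_i\big),\qquad j\in I,
\end{equation}
and the other coordinates do not change. The process $y$ does not depend on $t_0$. Its running maximum is
$$Z_n(t)=\sup_{0\le s\le t}\ \max_{1\le i\le n}y_i(s)\ \ge 0,\qquad Z_n(\infty)=\lim_{t\to\infty}Z_n(t).$$

\section{Analysis of the steady-state waiting time}\label{S.Analysis}

We first describe the limit. Let $f$ and $g$ be distributions on $\mathbb{N}_+$ and let $\lambda^*>0$. Let $N$ have distribution $f$, let $P(K=k,\chi\in dx)=g(k)b_k(dx)$, and let $\tau$ be exponential with rate $\lambda^*$, independent of $(K,\chi)$.

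Consider a random tree whose root $\emptyset$ has $N$ children. Every other node ${\bf j}$ carries an independent copy $(\tau_{\bf j},K_{\bf j},\chi_{\bf j})$ of $(\tau,K,\chi)$ and has $K_{\bf j}$ children. Put $S_\emptyset=0$, and $S_{\bf j}=S_{\bf i}+\chi_{\bf j}-\tau_{\bf j}$ when ${\bf j}$ is a child of ${\bf i}$. Define
\begin{equation}\label{eq:W}
W=\sup_{\bf j}S_{\bf j}.
\end{equation}
When $g=f$ and $b_k=B$ for all $k$, this is by definition the endogenous solution of \eqref{eq:Lindley}.

\subsection{Main result}

For $\beta>0$ let
$$\rho_n(\beta)=\frac{\lambda_n^*}{\lambda_n^*+\beta}\,E\big[K_ne^{\beta\chi^{(n)}}\big].$$

\begin{assum}\label{A.Main}
\begin{itemize}
\item[(i)] $\lambda_n^*\to\lambda^*\in(0,\infty)$, $f_n\Rightarrow f$, $g_n\Rightarrow g$, and $\sup_nE[N_n]<\infty$.
\item[(ii)] $\limsup_{n\to\infty}\rho_n(\beta)<1$ for some $\beta>0$.
\end{itemize}
\end{assum}

\begin{theo}\label{T.Main}
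Fix $n$ and suppose that $\rho_n(\beta)\le1$ for some $\beta>0$. Then, as $t_0\to-\infty$, $W^{(n,t_0)}$ increases a.s.\ to a finite limit $W^{(n)}$, and
\begin{equation}\label{eq:Tail}
P(W^{(n)}>x)\le E[N_n]\,e^{-\beta x},\qquad x\ge0.
\end{equation}
Under Assumption~\ref{A.Main}, as $n\to\infty$,
$$W^{(n)}\Rightarrow W\qquad\text{and}\qquad E\big[(W^{(n)})^p\big]\to E[W^p]<\infty\quad\text{for all }p>0,$$
where $W$ is given by \eqref{eq:W}.
\end{theo}

\begin{cor}\label{C.Main}
Let $b_k=B$ for all $k$, and let $\lambda_n^*=\lambda E[N_n]$.
\begin{itemize}
\item[(a)] If $g_n=f_n$, then (S) and (L) hold as stated, and the condition $E[N_n^2]/n\to0$ may be omitted.
\item[(b)] In the network \eqref{eq:Original}, $W^{(n)}$ is finite whenever, for some $\beta>0$,
$$\rho_n(\beta)=\frac{E[N_n^2]}{E[N_n]}\,E\big[e^{\beta(\chi-\tau^{(n)})}\big]\le1.$$
If $f_n\Rightarrow f$, $\{f_n\}$ is uniformly integrable and $\limsup_n\rho_n(\beta)<1$, then $W^{(n)}$ converges, in distribution and with all its moments, to
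$$\Big(\max_{1\le i\le N}(\chi_i-\tau_i+W_i^*)\Big)^+ .$$
Here the $W_i^*$ are independent copies of the endogenous solution of \eqref{eq:Lindley} with $N$ replaced by $K$, where $P(K=k)=kf(k)/E[N]$. They are independent of $(N,\{\chi_i\},\{\tau_i\})$.
\end{itemize}
\end{cor}

To obtain the corollary, note that uniform integrability gives $E[N_n]\to E[N]$, and hence Assumption~\ref{A.Main}(i) in both cases. In (a), $\rho_n(\beta)$ is the quantity in (S), and it converges to the quantity in (L). In (b), $E[K_n]=E[N_n^2]/E[N_n]$, and the form of the limit comes from splitting \eqref{eq:W} at the root. For a deterministic job size, (a) and (b) describe the same network.

\subsection{Analyzing the limit: the effect of the size bias}

Splitting \eqref{eq:W} at the first two generations gives
\begin{equation}\label{eq:Split}
W\eqd\max_{1\le i\le N}D_i,\qquad D\eqd\Big(\chi-\tau+\max_{1\le i\le K}D_i\Big)^+ .
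\end{equation}
Here $D$ is the positive part of the supremum of $S_{\bf j}$ over the subtree of one child of the root, and the $D_i$ are i.i.d.\ copies of $D$, independent of $(N,K,\chi,\tau)$. The next result shows that $K$ cannot be replaced by $N$. It plays no part in the proof of Theorem~\ref{T.Main}.

\begin{prop}\label{P.Examples}
Consider the network \eqref{eq:Original} with all service requirements equal to one.
\begin{itemize}
\item[(a)] Let $\lambda=1/20$, $f_n(1)=1-1/n$ and $f_n(n)=1/n$. The hypothesis of (S) holds, but for all large $n$ we have $W^{(n,t_0)}\to\infty$ a.s.\ as $t_0\to-\infty$.
\item[(b)] Let $\lambda=1/10$ and $f_n(1)=f_n(2)=1/2$. The hypotheses of (L) hold, but $W^{(n)}$ converges weakly to a limit that does not solve \eqref{eq:Lindley}.
\end{itemize}
\end{prop}

\section{Concluding remarks}\label{S.Conclusions}

The proof gives slightly more than Theorem~\ref{T.Main} states. The stationary waiting time of a job arriving exactly at time zero is $Z_n(\infty)$, and it converges to $W$ in total variation. Also, $b_k$ may depend on $k$. The theorem therefore covers jobs that hold all their servers until the slowest piece ends: replace each service requirement by the largest one in its job.

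\section{Proofs}\label{S.Proofs}

We begin by expressing the waiting time through the dual process.

\begin{lemma}\label{L.Duality}
Almost surely, $W^{(n,-t)}=(Z_n(t)-T_n)^+$ for all $t>0$.
\end{lemma}

\begin{proof}
Write $\langle y,v\rangle=\max_i(y_i+v_i)$, and let $v(s)=V((-s)-)$ be the workload vector just before time $-s$. We show that
$$Q(s)=Z_n(s)\vee\langle y(s),v(s)\rangle$$
is constant on $[0,t]$.

If no job arrives in $[-s-h,-s)$, then $v(s)=(v(s+h)-h)^+$ and $y(s+h)=y(s)-h$, coordinatewise. Hence
$$\langle y(s),v(s)\rangle=\max_iy_i(s)\ \vee\ \langle y(s+h),v(s+h)\rangle .$$
Since $\max_iy_i(s)\le Z_n(s)=Z_n(s+h)$, we get $Q(s)=Q(s+h)$.

If a job $(I,x)$ arrives at $-s$, then by \eqref{eq:Forward} and \eqref{eq:Backward} both $\langle y(s-),v(s-)\rangle$ and $\langle y(s),v(s)\rangle$ equal
$$\max_{i\notin I}\big(y_i(s)+v_i(s)\big)\ \vee\ \max_{i,j\in I}\big(y_i(s-)+x_i+v_j(s)\big).$$
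Moreover, $Z_n(s)=Z_n(s-)\vee\max_iy_i(s)$, and $\max_iy_i(s)\le\langle y(s),v(s)\rangle$ because $v\ge0$. So $Q(s)=Q(s-)$.

Almost surely no job arrives at time zero, and then $Q(0)=\max_{i\in I_0}V_i(0)$. Since $v(t)=0$, we have $Q(t)=Z_n(t)$. Now apply \eqref{eq:Tagged}.
\end{proof}

The next lemma is the only estimate we need.

\begin{lemma}\label{L.Martingale}
If $\gamma_n=(\lambda_n^*+\beta)(1-\rho_n(\beta))\ge0$, then for all $t,x\ge0$,
$$P\Big(\sup_{s\ge t}\max_iy_i(s)>x\Big)\le E[N_n]\,e^{-\beta x-\gamma_nt}.$$
\end{lemma}

\begin{proof}
Let $M(s)=\sum_ie^{\beta y_i(s)}$, so that $M(0)=N_n$, and put $m=E[K_ne^{\beta\chi^{(n)}}]$. By \eqref{eq:Backward}, a job $(I,x)$ that meets the state $y$ changes $M$ by
$$|I|\max_{i\in I}e^{\beta(y_i+x_i)}-\sum_{i\in I}e^{\beta y_i}\ \le\ \sum_{i\in I}\big(|I|e^{\beta x_i}-1\big)e^{\beta y_i}.$$
A job uses server $i$ with probability $\lambda_n^*/\Lambda_n$, and in that case $(|I|,x_i)$ has the law \eqref{eq:Seen}. Each job therefore multiplies the conditional mean of $M$ by at most $c=1+(m-1)\lambda_n^*/\Lambda_n$. Between jobs, $M$ decays exponentially at rate $\beta$.

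Let $\mathcal{F}_s$ be generated by $I_0$ and the jobs in $[-s,0)$. The number $J$ of jobs in $[-s-h,-s)$ is Poisson with mean $\Lambda_nh$ and independent of $\mathcal{F}_s$. Conditioning first on their epochs gives
$$E[M(s+h)\mid\mathcal{F}_s]\le e^{-\beta h}E[c^J]\,M(s)=e^{-\beta h+\lambda_n^*(m-1)h}M(s)=e^{-\gamma_nh}M(s).$$
Thus $M$ is a nonnegative right-continuous supermartingale, and $E[M(t)]\le E[N_n]e^{-\gamma_nt}$. The maximal inequality for such processes gives $P(\sup_{s\ge t}M(s)>e^{\beta x})\le e^{-\beta x}E[M(t)]$. Since $M\ge e^{\beta\max_iy_i}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main} (Stability)]
By Lemma~\ref{L.Duality}, $W^{(n,t_0)}$ increases to $W^{(n)}=(Z_n(\infty)-T_n)^+$. Lemma~\ref{L.Martingale} with $t=0$ gives \eqref{eq:Tail}, and so $W^{(n)}<\infty$ a.s.
\end{proof}

For the limit, we read the tree of Section~\ref{S.Analysis} as a particle system in continuous time. Initially there are $N$ particles at the origin. Particle ${\bf j}$ moves down at unit speed for a time $\tau_{\bf j}$. It then jumps up by $\chi_{\bf j}$, which brings it to $S_{\bf j}$, and splits into $K_{\bf j}$ particles. Let $Z(t)$ be the highest position occupied during $[0,t]$. Then $Z(t)\uparrow W$ as $t\to\infty$.

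If $E[K]<\infty$, there are a.s.\ finitely many splits in $[0,t]$. Indeed, given $N$, the expected number of splits in generation $r$ by time $t$ is at most $N(E[K])^{r-1}(\lambda^*t)^r/r!$, which is summable in $r$.

\begin{lemma}\label{L.Finite}
If Assumption~\ref{A.Main}(i) holds and $E[K]<\infty$, then for each $t<\infty$ the law of $(Z_n(s))_{s\le t}$ converges in total variation to that of $(Z(s))_{s\le t}$.
\end{lemma}

\begin{proof}
Number the particles consecutively. At a split, one child keeps the number of its parent and the others take the next unused numbers. The evolution on $[0,t]$ is then determined by the {\em history}
$$\omega=\big(a_0;\ (s_l,i_l,k_l,x_l)_{1\le l\le r}\big),\qquad 0<s_1<\dots<s_r\le t.$$
It records that there were $a_0$ initial particles, and that at time $s_l$ particle $i_l$ jumped by $x_l$ and split into $k_l$ particles. Let $a(s)=a_0+\sum_{s_l\le s}(k_l-1)$ be the number of particles at time $s$. Let $\nu$ be the measure on histories that is counting measure in $r,a_0,i_l,k_l$, Lebesgue measure in $s_l$, and $b_{k_l}(dx_l)$ in $x_l$. The history of the particle system has $\nu$-density
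$$p(\omega)=f(a_0)\,\exp\Big(-\int_0^t\lambda^*a(s)\,ds\Big)\prod_{l=1}^r\lambda^*g(k_l),$$
and $\int p\,d\nu=1$ because there are finitely many splits.

In the dual process, call server $i$ {\em active} if $y_i>-\infty$. A job that uses no active server leaves $y$ unchanged. By \eqref{eq:Backward}, a job $(I,x)$ that uses exactly one active server $i$ acts as a split: it replaces $y_i$ by $|I|$ coordinates equal to $y_i+x_i$. Let $G_n$ be the event that no job read during $[0,t]$ uses two or more active servers. Number the active servers in order of activation, breaking ties by index. On $G_n$ the dual then has a history of the above form, and $(Z_n(s))_{s\le t}$ is the same function of it as $(Z(s))_{s\le t}$ is for the particles.

Suppose that $a$ servers are active. Jobs using at least one of them arrive at a rate $R_n(a)\le\lambda_n^*a$. Jobs of size $k$ that use a specified active server, with requirement in $dx$ there, and no other active server arrive at rate
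$$\lambda_n^*g_n(k)\,q_n(a,k)\,b_k(dx),\qquad\text{where}\quad q_n(a,k)=\binom{n-a}{k-1}\Big/\binom{n-1}{k-1}.$$
These rates depend on the past only through $a$. So the law of the dual history, restricted to $G_n$, has $\nu$-density
$$p_n(\omega)=f_n(a_0)\,\exp\Big(-\int_0^tR_n(a(s))\,ds\Big)\prod_{l=1}^r\lambda_n^*g_n(k_l)\,q_n(a(s_l-),k_l)$$
when $a(t)\le n$, and $p_n(\omega)=0$ otherwise.

For fixed $a$ and $k$ we have $q_n(a,k)\to1$. Hence $\liminf_np_n(\omega)\ge p(\omega)$ for every $\omega$, and dominated convergence gives $\epsilon_n=\int(p-p_n)^+d\nu\to0$. For every measurable set $A$ of paths on $[0,t]$,
$$P(Z\in A)\le P(Z_n\in A,\ G_n)+\epsilon_n\le P(Z_n\in A)+\epsilon_n .$$
Applying this also to the complement of $A$ gives $|P(Z_n\in A)-P(Z\in A)|\le\epsilon_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main} (Many servers limit)]
By Assumption~\ref{A.Main}, there are constants $C,\gamma>0$ such that $E[N_n]\le C$ and $\gamma_n\ge\gamma$ for all large $n$. For these $n$ we have $E[K_n]\le(\lambda_n^*+\beta)/\lambda_n^*$. Fatou's lemma gives $E[K]<\infty$, so Lemma~\ref{L.Finite} applies.

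Since $Z_n(t)\ge0$, Lemma~\ref{L.Martingale} with $x=0$ shows that, for large $n$,
$$P\big(Z_n(u)>Z_n(t)\big)\le Ce^{-\gamma t},\qquad t\le u\le\infty .$$
For finite $u$, Lemma~\ref{L.Finite} transfers this bound to $Z$. Letting $u\to\infty$ then gives $P(W>Z(t))\le Ce^{-\gamma t}$, and in particular $W<\infty$ a.s. Writing $d$ for the total variation distance between laws, we obtain
$$d\big(Z_n(\infty),W\big)\le Ce^{-\gamma t}+d\big(Z_n(t),Z(t)\big)+Ce^{-\gamma t}.$$
Let $n\to\infty$ and then $t\to\infty$ to see that $d(Z_n(\infty),W)\to0$.

The time $T_n$ is exponential with rate $\Lambda_n=n\lambda_n^*E[1/K_n]\to\infty$. Therefore $W^{(n)}=(Z_n(\infty)-T_n)^+\Rightarrow W$. Finally, \eqref{eq:Tail} gives $P(W^{(n)}>x)\le Ce^{-\beta x}$ for all large $n$. The variables $(W^{(n)})^p$ are thus uniformly integrable for each $p>0$, and their means converge to $E[W^p]<\infty$.
\end{proof}

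It remains to check the two counterexamples.

\medskip

\begin{proof}[Proof of Proposition~\ref{P.Examples}]
(a) Here $E[N_n]<2$ and $\lambda_n^*<1/10$. With $\beta=1$, the quantity in (S) is less than $2e/11<1$.

Jobs of size $n$ arrive at rate $\lambda$. Consider two consecutive ones. Let $\Delta$ be the time between their arrivals, and let $L$ be the largest number of single-piece jobs that any one server receives in between. The second job starts at least $1+L$ time units after the first. Its waiting time is therefore at least that of the first plus $1+L-\Delta$.

The pairs $(L,\Delta)$ are i.i.d., with $E[\Delta]=20$. Given $\Delta$, the variable $L$ is the maximum of $n$ independent Poisson variables with mean $\lambda(1-1/n)\Delta$. Hence $E[L]\to\infty$ as $n\to\infty$, and $E[1+L-\Delta]>0$ for all large $n$. Fix such an $n$, and sum these increments backwards from the last job of size $n$ before time zero. By the strong law of large numbers, the waiting time of that job tends to infinity a.s.\ as $t_0\to-\infty$. The tagged job cannot start before it does.

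(b) Here $\lambda^*=3/20$, $g(1)=1/3$ and $g(2)=2/3$. We have $\rho_n(1)=5e/23<1$, and the quantity in (L) with $\beta=1$ is $9e/46<1$. So the hypotheses of (L) hold, and by Theorem~\ref{T.Main}, $W^{(n)}\Rightarrow W$ with $W$ finite and satisfying \eqref{eq:Split}.

Suppose that $W$ also solved \eqref{eq:Lindley}. Then $W$ would be distributed as the maximum of $N$ independent copies of $D'=(1-\tau+W)^+$. It is also distributed as the maximum of $N$ independent copies of $D$. Since $z\mapsto E[z^N]$ is strictly increasing on $[0,1]$, this forces $D'\eqd D$.

Let $\phi_k=E[\exp(-\lambda^*\max_{i\le k}D_i)]$. From \eqref{eq:Split},
$$P(D'=0)=e^{-\lambda^*}\big(\tfrac12\phi_1+\tfrac12\phi_2\big),\qquad P(D=0)=e^{-\lambda^*}\big(\tfrac13\phi_1+\tfrac23\phi_2\big).$$
The second formula shows that $0<P(D=0)<1$. So $D$ is not constant, and $\phi_2<\phi_1$. The two probabilities therefore differ, a contradiction.
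\end{proof}

\end{document}
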